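\documentclass[12pt]{amsart}
\usepackage{microtype,amsmath,amsthm,amssymb}
\usepackage{parskip}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\renewcommand\phi\varphi
\newcommand\Z{\mathbb{Z}}
\newcommand\ff{\mathbf{f}}
\newcommand\FF{\mathbf{F}}
\newcommand\ba{\mathbf{a}}
\newcommand\bb{\mathbf{b}}
\newcommand\cN{\mathcal{N}}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[The range of uniformity]{The range of uniformity for polynomial-like multiplicative functions in residue classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for $K\ge 2$ polynomial-like multiplicative functions, sampled on $[1,x]$, to be jointly equidistributed in the coprime classes to a growing modulus composed of good primes. For a prime modulus $p$ the condition is $p=o((\log x)^{1/(K-1)})$. For a single function such as Euler's $\phi$, we extend the known range $p\le(\log x)^{C}$ to $p\le x^{(1-\epsilon)\log\log\log x/\log\log x}$. Under a standard conjecture on smooth shifted primes, $1-\epsilon$ cannot be replaced by $1+\epsilon$.
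\end{abstract}
\maketitle

\section{Introduction}
How large can $q$ be before the values of a multiplicative function on $[1,x]$ cease to be evenly spread over the coprime classes mod $q$? We take up this question in the setting of Pollack and Singha Roy \cite{PSR22}. Integer-valued multiplicative functions $f_1,\dots,f_K$ form a \textsf{nice} family if
\begin{enumerate}
\item[(i)] there are nonconstant $F_1,\dots,F_K\in\Z[T]$ with $f_k(p)=F_k(p)$ for all primes $p$,
\item[(ii)] the roots of $F:=F_1\cdots F_K$ are simple.
\end{enumerate}
Put $f=f_1\cdots f_K$ and $D=\deg F$. An integer $q>1$ is \textsf{good} if each of its prime factors exceeds $(D+1)^2$ and divides neither the leading coefficient nor the discriminant of $F$. (Unlike \cite{PSR22}, we allow the prime $5$ when $D=1$. For $\phi$, good means coprime to $6$.)

Let $N(x)$ count the $n\le x$ with $\gcd(f(n),q)=1$. Given coprime classes $\ba=(a_1,\dots,a_K)$ mod $q$, let $N(x;\ba)$ count the $n\le x$ with $f_k(n)\equiv a_k\pmod q$ for all $k$. We allow $q$ to depend on $x$, and we ask whether
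\begin{equation}\label{eq:joint}
N(x;\ba)\sim \frac{N(x)}{\phi(q)^K}\qquad\text{as $x\to\infty$, uniformly in $\ba$.}
\end{equation}
Two local quantities enter the answer. With $R$ the set of $v\bmod q$ for which $\gcd(vF(v),q)=1$, they are
\[ \alpha=\frac{\#R}{\phi(q)},\qquad M=\max_{\ba}\#\{v\in R: F_k(v)\equiv a_k \ (\mathrm{mod}\ q)\text{ for all }k\}. \]

Narkiewicz \cite{Nar} established \eqref{eq:joint} for fixed moduli. The main theorem of \cite{PSR22} gives \eqref{eq:joint} when $q\le(\log x)^{1/K-\epsilon}$ and $\delta(q):=\sum_{p\mid q}1/p=o(1)$. The strongest later results that we know are due to Singha Roy \cite[Theorem 2.1]{SR}, building on \cite{LPR,PSR23}. They also cover families more general than ours. For a nice family with $D_0=\min_k\deg F_k$, they give \eqref{eq:joint} for good $q\le(\log x)^C$, with $C$ fixed, provided that
\[ q^{K-1/D_0}\le(\log x)^{(1-\epsilon)\alpha},\qquad\text{or $q$ is squarefree and}\quad q^{K-1}D_0^{\omega(q)}\le(\log x)^{(1-\epsilon)\alpha}. \]
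For suitable families these two conditions are best possible apart from the $\epsilon$, because prime values of $n$ overload a single class. Our first theorem locates the threshold exactly, for every nice family with $K\ge2$ and every good modulus.

\begin{thm}\label{thm:family}
Fix a nice family with $K\ge 2$, and let $q=q(x)$ be good. Then \eqref{eq:joint} holds if and only if
\begin{equation}\label{eq:crit}
\phi(q)^{K-1}M\frac{x}{\log x}=o(N(x)).
\end{equation}
If $q$ is prime, \eqref{eq:joint} holds if and only if $q=o((\log x)^{1/(K-1)})$.
\end{thm}

For example, $n$, $\phi(n)$ and $\sigma(n)$ satisfy \eqref{eq:joint} modulo a prime $p\ge17$ precisely when $p=o(\sqrt{\log x})$.

When $K=1$ and $q$ is prime, this obstruction is absent. The restriction $q\le(\log x)^C$ in \cite{LPR,PSR23,SR} comes instead from the Siegel--Walfisz theorem. Lebowitz-Lockard, Pollack and Singha Roy \cite{LPR} asked for the true range. They observed that, under the conjecture on smooth shifted primes used by Pomerance \cite{Pom}, equidistribution of $\phi(n)$ mod $p$ fails for $p\ge L(x)^{1+\epsilon}$, where
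\[ L(x)=\exp(\log x\cdot\log_3x/\log_2x) \]
and $\log_k$ is the $k$-fold iterated logarithm. We prove equidistribution up to this barrier.

\begin{thm}\label{thm:single}
Fix $\epsilon\in(0,1)$ and a nice function $f$ {\rm(}so $K=1${\rm)} for which $F$ is not a constant multiple of $T$. Let $q=q(x)$ be good, with
\begin{equation}\label{eq:local}
M/\alpha\le(\log x/\log q)^{(1-\epsilon)\alpha}.
\end{equation}
Then \eqref{eq:joint} holds in each of the following cases:
\begin{enumerate}
\item[(i)] $F$ is linear and $q\le L(x)^{1-\epsilon}$;
\item[(ii)] $\log q=o(\sqrt{\log x\log_2x})$.
\end{enumerate}
\end{thm}

In these ranges \eqref{eq:local} is automatic for large $x$ if $q$ is prime, or if $F$ is linear and $\delta(q)$ is bounded. So $\phi(n)$ and $\sigma(n)$ are each equidistributed in the coprime classes mod $p$, uniformly for $5\le p\le L(x)^{1-\epsilon}$. Some condition like \eqref{eq:local} is needed for composite moduli. In fact, for the set of all moduli coprime to $6$ considered in \cite{PSR23}, we obtain an unconditionally sharp range.

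\begin{cor}\label{cor:phi}
Let $f=\phi$ and $c_0=4e^{-\gamma}\prod_{p>2}(1-(p-1)^{-2})=1.48\ldots$, and fix $\epsilon\in(0,1)$. Then \eqref{eq:joint} holds for all $q$ coprime to $6$ with $\log_2q\le(1-\epsilon)c_0\log_2x/\log_3x$. This becomes false if $1-\epsilon$ is replaced by $1+\epsilon$.
\end{cor}

For linear $F$ there is also an exact criterion. Alone among our results, it depends on the recent exclusion of Landau--Siegel zeros, which is so far available in preprint form \cite{OAI,Banks}.

\begin{thm}\label{thm:iff}
Fix $\epsilon\in(0,1)$ and a nice function $f$ with $F$ linear and $F(0)\ne0$. For good $q\le L(x)^{1-\epsilon}$, \eqref{eq:joint} holds if and only if $x\log_3x/\log x=o(N(x))$.
\end{thm}

Two questions remain open. We have not proved unconditionally that $L(x)$ is the limit for prime moduli, and we do not expect the range in Theorem \ref{thm:single}(ii) to be optimal.

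The proofs run as follows. As in \cite{PSR22,PSR23}, a few large prime factors of $n$ suffice to equidistribute the values $f_k(n)$. For Theorem \ref{thm:family}, a resultant argument shows that the $n$ with few large prime factors contribute to any class no more than a constant times the largest contribution of the primes, up to a negligible error. For Theorem \ref{thm:single}(i), the difficulty is that the $n\le x$ with no prime factor above $q$ can far outnumber $x/q$. We show in \S\ref{sec:smooth} that their values $f(n)$ do not concentrate in one class. To do so, we factor each $F(p)$ and take high moments of character sums over its largest prime factors.

\subsection*{Notation and conventions}
The letters $p$ and $\ell$ denote primes. We write $P^{+}(n)$ and $P^{-}(n)$ for the largest and smallest prime factors of $n$, with $P^+(1)=1$ and $P^-(1)=\infty$. An integer $n$ is \textsf{$y$-smooth} if $P^+(n)\le y$. Implied constants may depend on the family and on parameters declared fixed, except that the constants in $O(\theta^J)$ and $O(3^{-J})$ do not depend on $J$. We pass to subsequences of $x$ without comment.

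The modulus $q$ is always good, so $\alpha\gg(\log_2 3q)^{-D}$ by Mertens' theorem. Put $G=((\Z/q\Z)^\times)^K$, and let $\ff=(f_1,\dots,f_K)$ and $\FF=(F_1,\dots,F_K)$, with values taken mod $q$. Let $\cN=\{n\ge1:\gcd(f(n),q)=1\}$ and
\[ \Pi(y)=\prod_{p\le y,\ p\in\cN}\Big(1+\frac1p\Big),\qquad H(y)=\sum_{m\le y,\ m\in\cN}\frac1m . \]
Finally, $\Psi(x,z;\ba)$ counts the $z$-smooth $n\le x$ with $\ff(n)=\ba$.

\section{Preparation}
\subsection{Sieve lemmas}
We start with Rankin's method.

\begin{lem}\label{lem:rankin}
For $y\ge2$, $v\ge0$ and $1\le t\le y^{1/3}$,
\[ \sum_{\substack{m\in\cN,\ m\ge y^v\\P^+(m)\le y}}\frac1m\ll\Pi(y)\,t^{-v}e^{O(t)}. \]
The condition $m\in\cN$ may be dropped if $\Pi(y)$ is replaced by $\log y$. Also, $H(y)\asymp\Pi(y)$.
\end{lem}

\begin{proof}
With $\sigma=\log t/\log y\le1/3$, the sum is at most
\[ t^{-v}\prod_{p\le y}\big(1+1_{\cN}(p)p^{\sigma-1}+O(p^{-4/3})\big)\ll t^{-v}\Pi(y)\exp\Big(\sum_{p\le y}\frac{p^\sigma-1}{p}\Big). \]
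By convexity $p^\sigma-1\le t\log p/\log y$, so the last sum is $O(t)$. The same argument applies without $\cN$. Taking $v=0$ gives $H(y)\ll\Pi(y)$. If $C$ is a large constant and $y$ is large, then the $y^{1/C}$-smooth $m\in\cN$ have reciprocal sum at least $\Pi(y^{1/C})\gg\Pi(y)$, and those exceeding $y$ contribute at most $\frac12\Pi(y^{1/C})$.
\end{proof}

The next lemma collects standard facts; see \cite[Chapters 2 and 3]{HR} and \cite[Lemma 6.3 and Theorem 7.13]{IK}.

\begin{lem}\label{lem:sieve}\mbox{ }
\begin{enumerate}
\item[(a)] If $Y\ge2$ and $X\ge qY$, a coprime class mod $q$ contains $O(X/(\phi(q)\log Y))$ integers $n\le X$ with $P^-(n)>Y$.
\item[(b)] Let $2\le w\le Y$. There are $\xi_k\in[-1,1]$, with $\xi_1=1$ and supported on squarefree $k\le Y$ with $P^-(k)>w$, such that
\[ \nu(n):=\sum_{k\mid n}\xi_k\ge0\quad(n\in\Z),\qquad 0\le V:=\sum_k\frac{\xi_k}{\phi(k)}\ll\frac{\log w}{\log Y}. \]
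\item[(c)] With $\psi$ running over primitive characters,
\[ \sum_{k\le Q}\frac{k}{\phi(k)}\sum_{\psi\bmod k}\Big|\sum_{n\le X}c_n\psi(n)\Big|^2\ll(Q^2+X)\sum_{n\le X}|c_n|^2. \]
\end{enumerate}
\end{lem}

\subsection{Character sums of polynomials}
We use the following theorem of Konyagin \cite{Kon}.

\begin{lem}\label{lem:kon}
Let $d\ge1$. A polynomial in $\Z[T]$ of degree at most $d$, with content coprime to $k$, has $O_d(k^{1-1/d})$ roots mod $k$.
\end{lem}

We also use Weil's bound (\cite[Corollary 2.3]{Wan}, \cite[Lemma 2.4]{PSR22}). If nonconstant $E_1,\dots,E_k\in\mathbb F_\ell[T]$ have squarefree product of degree $d$, and the characters $\chi_i$ mod $\ell$ are not all principal, then $|\sum_{v\bmod\ell}\prod_i\chi_i(E_i(v))|\le(d-1)\sqrt\ell$.

Let $\mu$ be the distribution of $\FF(v)\in G$ when $v$ is uniform on $R$. For a character $\chi=(\chi_1,\dots,\chi_K)$ of $G$, put $\hat\mu(\chi)=\sum_{\ba}\mu(\ba)\chi(\ba)$. The next lemma is a variant of the character sum estimates of \cite{PSR22}.

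\begin{lem}\label{lem:char}
Let $J_0=6D(K+1)$. Then $\sum_\chi|\hat\mu(\chi)|^{J_0}\ll1$. There is a constant $\theta_0<1$, depending only on $D$, with $|\hat\mu(\chi)|\le\theta_0$ for all nontrivial $\chi$.
\end{lem}

\begin{proof}
By the Chinese remainder theorem, $\hat\mu(\chi)$ is a product of local averages over the primes $\ell\mid q$. Let $\ell^h$ be the largest conductor among the $\ell$-components of the $\chi_k$. The local average is $1$ if $h=0$. If $h=1$, Weil's bound shows that its modulus is at most $((D-1)\sqrt\ell+1)/(\ell-1-D)$. This is $O(\ell^{-1/2})$, and it is less than $1$ because $\sqrt\ell>D+1$.

Let $h\ge2$. Write the $\ell$-components as $\psi^{A_k}$, where $\psi$ generates the characters mod $\ell^h$. Some $A_k$ is prime to $\ell$. Put $h'=\lfloor h/2\rfloor$. The map $t\mapsto\psi(1+\ell^{h-h'}t)$ is an additive character of exact order $\ell^{h'}$. By Taylor's formula, the sum over a class $v\bmod\ell^{h-h'}$ therefore vanishes unless $\ell^{h'}\mid\Gamma(v)$, where
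\[ \Gamma=\sum_kA_kF_k'F/F_k. \]
We have $\deg\Gamma\le D-1$. Evaluating at a root of $F_k$ in $\overline{\mathbb F}_\ell$, where $\ell\nmid A_k$, shows that $\Gamma$ is nonzero mod $\ell$. So the local average has modulus at most $(D-1)/(\ell-1-D)<1/2$. By Lemma \ref{lem:kon} it is also $O(\ell^{-h'/D})$.

This gives $\theta_0$, and shows that the local average is $O(\ell^{-h/(3D)})$ for all $h\ge1$. Hence $\sum_\chi|\hat\mu(\chi)|^{J_0}\le\prod_\ell(1+O(\sum_{h\ge1}\ell^{hK-2h(K+1)}))\ll1$.
\end{proof}

\subsection{Products of large primes}
For the rest of this section, $z=z(x)$ satisfies
\begin{equation}\label{eq:z}
\begin{gathered}
\log z/\log(q\log x)\to\infty,\quad\text{and either } q\le(\log z)^{O(1)},\\
\text{or $K=1$ and $F$ is not a constant multiple of $T$.}
\end{gathered}
\end{equation}
We need Gallagher's prime number theorem, in the form given by Thorner and Zaman \cite[Corollary 1.4]{TZ}. Since $\log z/\log q\to\infty$, it says that uniformly for $y\ge z$ and $\gcd(v,q)=1$,
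\begin{equation}\label{eq:pnt}
\sum_{\substack{p\le y\\p\equiv v\ (\mathrm{mod}\ q)}}\log p=\frac1{\phi(q)}\Big(y-\psi(v)\frac{y^\beta}{\beta}+o(y)\Big).
\end{equation}
Here $\psi$ is the exceptional real character mod $q$ and $\beta<1$ is its exceptional zero. That term is omitted if there is no such zero. Put $\theta=(1+\theta_0)/2$.

\begin{lem}\label{lem:mix}
Assume \eqref{eq:z}.
\begin{enumerate}
\item[(a)] Uniformly for $y\ge z$, we have $\sum_{z<p\le y,\,p\in\cN}\log p=\alpha(y-z+o(y))$.
\item[(b)] Fix $J\ge J_0$ and $\eta>0$. Let $y_1,\dots,y_J\ge z$ and $\bb\in G$. Among the tuples of primes $p_i\in\cN\cap(y_i,e^\eta y_i]$, the proportion with $\FF(p_1)\cdots\FF(p_J)=\bb$ is $(1+O(\theta^J)+o(1))/\#G$, uniformly.
\end{enumerate}
\end{lem}

\begin{proof}
We first show that, uniformly in $\chi$,
\begin{equation}\label{eq:exc}
\frac{z^{\beta-1}}{\#R}\sum_{v\in R}\psi(v)\chi(\FF(v))=o(1).
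\end{equation}
If the conductor of $\psi$ is at most $(\log z)^{O(1)}$, then $z^{\beta-1}=o(1)$ by Siegel's theorem. Otherwise $K=1$ and $F=T^iF_0$, where $i\le1$, $F_0$ is nonconstant and $F_0(0)\ne0$. The conductor is odd, hence squarefree, and so it has a prime factor $\ell$ tending to infinity. Consider the local average at $\ell$, with $h$ as in the last proof. If $h=0$, it is $O(1/\ell)$, since the Legendre symbol has mean zero. If $h=1$, it is $O(\ell^{-1/2})$ by Weil's bound for $T$ and $F_0$. If $h\ge2$, the last proof gives $O(1/\ell)$, since the Legendre symbol has period $\ell$. This proves \eqref{eq:exc}. Summing \eqref{eq:pnt} over $v\in R$ now gives (a).

For (b), let $\mu_i$ be the distribution of $\FF(p_i)$. By \eqref{eq:pnt} and partial summation, the number of $p_i$ in the class $v\in R$ is proportional to $1-\psi(v)t_i^{\beta-1}+o(1)$, for some $t_i\ge z$ independent of $v$. By \eqref{eq:exc}, we get $\hat\mu_i=\hat\mu+o(1)$ and $\mu_i\le3\mu$. Thus $|\hat\mu_i(\chi)|\le\theta$ for nontrivial $\chi$. Since $J_0$ is even, Parseval's identity for the $(J_0/2)$-fold convolutions gives
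\[ \sum_\chi|\hat\mu_i(\chi)|^{J_0}\le3^{J_0}\sum_\chi|\hat\mu(\chi)|^{J_0}\ll1. \]
By H\"older's inequality, $\sum_{\chi\ne1}\prod_{i\le J}|\hat\mu_i(\chi)|\ll\theta^J$. Fourier inversion finishes the proof.
\end{proof}

Set
\[ u=\frac{\log x}{\log z},\qquad\lambda=\alpha\log u,\qquad\rho=\frac{\phi(q)^{K-1}M}{\alpha},\qquad N^*=\frac{\alpha xH(x/z)}{\log x}. \]
Let $\cN_z$ consist of the $m\in\cN$ with no repeated prime factor exceeding $z$, and put
\[ T(y;\ba)=\sum_{m\in\cN_z}\ \sum_{\substack{z<p\le y/m\\ \ff(m)\FF(p)=\ba}}\log p. \]
Let $T_j(y;\ba)$ be the contribution of the $m$ with exactly $j$ prime factors exceeding $z$. By the Brun--Titchmarsh inequality, the inner sum is
\begin{equation}\label{eq:BT}
\ll\frac{M}{\phi(q)}\cdot\frac ym=\frac{\alpha\rho}{\#G}\cdot\frac ym .
\end{equation}

\begin{prop}\label{prop:dec}
Assume \eqref{eq:z}, and that $u\to\infty$ and $\rho\le u^{O(1)}$.
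\begin{enumerate}
\item[(a)] We have $N^*\asymp\alpha x\Pi(x)/\log x$, and
\begin{gather}
N(x;\ba)=(1+o(1))\frac{T(x;\ba)}{\log x}+O(\Psi(x,z;\ba))+o\Big(\frac{N^*}{\#G}\Big),\label{eq:NT}\\
\sum_{\ba}T(y;\ba)=\alpha y\big((1+o(1))H(x/z)+O(1)\big)\qquad(x/e\le y\le ex).\label{eq:total}
\end{gather}
\item[(b)] If $\lambda\to\infty$, then $\Pi(x)=\Pi(z)e^{(1+o(1))\lambda}$, and for fixed $j\ge0$ and $J\ge J_0$,
\[ \frac{T_j(x;\ba)}{\log x}\le\rho e^{-(1+o(1))\lambda}\frac{N^*}{\#G},\qquad\sum_{i\ge J}\frac{T_i(x;\ba)}{\log x}=(1+O(\theta^J)+o(1))\frac{N^*}{\#G}. \]
\item[(c)] If $\lambda\to\infty$ and $u\ge\sqrt{\log x}$, then $N(x)\sim N^*$, and for every fixed $C$ only $O(x/(\log x)^C)$ integers $n\le x$ are $z$-smooth.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The order of $N^*$ comes from Lemma \ref{lem:rankin}. By \eqref{eq:z}, any error $O(x\log x/z)$ is $o(N^*/\#G)$. We may therefore ignore the $n\le x/z^{\sqrt u}$, as well as the $n$ with a repeated prime factor above $z$. Let $s(n)$ be the largest $z$-smooth divisor of $n$. Then
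\[ T(x;\ba)=\sum_{n\le x,\ \ff(n)=\ba}\log\frac{n}{s(n)}+O\Big(\frac{x\log x}{z}\Big). \]
For the $n$ we have kept, the summand is $\sim\log x$ unless $s(n)>z^{\sqrt u}$. In that case $n$ is either $z$-smooth or of the form $mp$ with $p>z$. By \eqref{eq:BT} and Lemma \ref{lem:rankin}, the number of the latter $n$ is
\[ \ll\frac{\alpha\rho x}{\#G\log z}\sum_{\substack{m\le x,\ m\in\cN_z\\s(m)>z^{\sqrt u}}}\frac1m\ll\rho ue^{-\sqrt u}\frac{N^*}{\#G}=o\Big(\frac{N^*}{\#G}\Big). \]
This proves \eqref{eq:NT}. For \eqref{eq:total}, apply Lemma \ref{lem:mix}(a) for each $m\le y/z$.

(b) Let $x/e\le y\le ex$. Lemma \ref{lem:mix}(a) gives $\sum_{z<p\le y,\,p\in\cN}1/p\sim\lambda$, and hence the formula for $\Pi(x)$. The $m$ occurring in $T_j$ have reciprocal sum $\ll\lambda^j\Pi(z)$. With \eqref{eq:BT}, this proves the first estimate. It also gives $\sum_{\ba}T_j(y;\ba)=o(\alpha x\Pi(x))$, so that
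\begin{equation}\label{eq:many}
\sum_{\ba}\sum_{i\ge J}T_i(y;\ba)\sim\alpha yH(x/z).
\end{equation}
In $T_i$, write $m=s(m)p_1\cdots p_i$ and sum over ordered tuples with weight $1/i!$, expressing the congruence in terms of $\ff(s(m))$ and the values of $\FF$. Allowing repeated entries changes the total over all $i$ by $O(x\log x/z)$.

Let $i\ge J$ and fix all the variables except $p_1,\dots,p_J$. These are then subject to conditions of the form $p_1\cdots p_J\le X$ and $\FF(p_1)\cdots\FF(p_J)=\bb$. Take $\eta=\theta^J/J$, and tile $(z,\infty)^J$ by boxes with sides $(ze^{k\eta},ze^{(k+1)\eta}]$. Any box meeting the region $p_1\cdots p_J\le X$ lies inside the region $p_1\cdots p_J\le Xe^{J\eta}$. Applying Lemma \ref{lem:mix}(b) box by box, we bound $\sum_{i\ge J}T_i(x;\ba)$ above and below by $(1+O(\theta^J)+o(1))/\#G$ times the left side of \eqref{eq:many}, with $y=xe^{J\eta}$ and $y=xe^{-J\eta}$ respectively. The second estimate follows.

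(c) By Lemma \ref{lem:rankin}, the number of $z$-smooth $n\le x$ is $\ll x^{1/2}+xe^{-u/2}\log z$. Now sum \eqref{eq:NT} over $\ba$ and use \eqref{eq:total}.
\end{proof}

\section{Proof of Theorem \ref{thm:family}}\label{sec:family}
First let $q>(\log x)^3$. Then \eqref{eq:crit} fails, since $N(x)\le x$. To see that \eqref{eq:joint} fails too, it suffices to find $\ba$ with $N(x;\ba)>2x/\phi(q)^2$. If $q>x$, take $\ba=\ff(1)$. Suppose $q\le x$. By the fundamental lemma of the sieve and the Bombieri--Vinogradov theorem, $\gg\alpha x/\log x$ primes $p\le x$ have $\ell\nmid F(p)$ for all $\ell\mid q$ with $\ell\le(\log x)^4$. The $O(\log x)$ larger primes $\ell\mid q$ remove $O(x/(\log x)^3)$ of these. So $\cN$ contains at least $x/(\log x)^2$ primes $p\le x$. Some class mod $q$ contains at least $x/(q(\log x)^2)>2x/\phi(q)^2$ of them, as required.

Now let $q\le(\log x)^3$. Put $d_k=\deg F_k$, $d=2d_1d_2$ and $c=1/(2d)\le1/4$, and define $z$ by
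\[ \log z=q^{c/2}+(\log_2x)^2. \]
Then \eqref{eq:z} holds, $u\ge\sqrt{\log x}$, $\rho\le q^K$ and $\lambda\gg\log_2x/(\log_3x)^D$. All parts of Proposition \ref{prop:dec} apply. For fixed $J\ge J_0$ they give
\begin{equation}\label{eq:famdec}
N(x;\ba)=(1+O(\theta^J)+o(1))\frac{N(x)}{\phi(q)^K}+\frac{1+o(1)}{\log x}\sum_{j<J}T_j(x;\ba).
\end{equation}
If $\ba$ attains the maximum in the definition of $M$, then the term $m=1$ shows, by the Siegel--Walfisz theorem, that $T_0(x;\ba)\ge(1+o(1))Mx/\phi(q)$. As $J$ is arbitrary, \eqref{eq:crit} is necessary. Its sufficiency follows from \eqref{eq:famdec} and the next claim, proved at the end of the section.

\textbf{Claim.} For fixed $j$, we have $T_j(x;\ba)\ll Mx/\phi(q)+o(N(x)\log x/\phi(q)^K)$.

Suppose that $q$ is prime, so that $1\le M\le D$ and $\alpha\ge3/4$. Clearly \eqref{eq:crit} forces $q^{K-1}=o(\log x)$. Conversely, if $q^{K-1}=o(\log x)$, then $N(x)\asymp x\Pi(x)/\log x$. When $q\le\log_2x$, we have $\Pi(x)\ge e^{(1+o(1))\lambda}\ge(\log x)^{1/3}$. When $q>\log_2x$, the Brun--Titchmarsh inequality gives $\sum_{p\le x,\,p\notin\cN}1/p\ll1$, so $\Pi(x)\asymp\log x$. In both cases \eqref{eq:crit} holds.

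\begin{proof}[Proof of the Claim]
If $q\le\exp(\sqrt{\log_2x})$, then $\rho=e^{o(\lambda)}$, and Proposition \ref{prop:dec}(b) suffices. Assume that $q$ is larger. By \eqref{eq:BT}, it is enough to show that $\sum1/m\ll1$, where $m$ runs over the integers that contribute to $T_j(x;\ba)$. Each of them satisfies $\ba\,\ff(m)^{-1}\in\FF(R)$.

For $\bb\in G$, choose integer representatives and form the resultant
\[ \Delta(T)=\operatorname{Res}_W\big(F_1(T)F_1(W)-b_1,\ F_2(T)F_2(W)-b_2\big). \]
If $\FF(v)\FF(w)=\bb$ for some $w$, then $q\mid\Delta(v)$. Expanding the Sylvester determinant gives
\[ \Delta(T)=\operatorname{Res}(F_1,F_2)F_1(T)^{d_2}F_2(T)^{d_1}+\text{terms of lower degree}. \]
Thus $\Delta$ has degree $d$, and its leading coefficient is coprime to $q$, whatever $\bb$ may be.

For $1\le t\le q^2$, the modulus $q$ has either a prime factor $\ge t^{1/2}$ or a divisor in $[t^{1/2},t]$. Counting roots to that modulus, by Lemma \ref{lem:kon} in the second case, we find $O(t^{1-c})$ positive integers $v\le t$ with $q\mid\Delta(v)$. For primes above $q^2$ we apply the Brun--Titchmarsh inequality to each of the $O(q^{1-2c})$ roots mod $q$. It follows that, uniformly in $\bb$ and $Y\ge1$,
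\begin{equation}\label{eq:res}
\sum_{\substack{Y<p\le x,\ p\in\cN\\ \bb\FF(p)^{-1}\in\FF(R)}}\frac1p\ll Y^{-c}+q^{-c}\log_2x.
\end{equation}
If $j\ge1$, apply \eqref{eq:res} to one prime factor $p>z$ of $m$, with $m/p$ fixed. We obtain $\sum1/m\ll q^{-c}(\log_2x)^j\log z=o(1)$.

Let $j=0$. The $m$ divisible by $P^+(m)^2$, including $m=1$, contribute $\ll1+\sum_pp^{-2}\log p\ll1$. Every other $m$ is $m'p$ with $p>P^+(m')$. By \eqref{eq:res}, these contribute
\[ \ll\sum_{P^+(m')\le z}\frac{P^+(m')^{-c}+q^{-c}\log_2x}{m'}\ll1+\sum_p\frac{\log p}{p^{1+c}}+q^{-c}\log_2x\log z\ll1.\qedhere \]
\end{proof}

\section{Values at smooth numbers}\label{sec:smooth}
The following estimate is the main new ingredient in Theorem \ref{thm:single}.

\begin{prop}\label{prop:smooth}
Let $K=1$ and $F=AT+B$ with $AB\ne0$, and fix $\epsilon\in(0,1)$. For large $x$, $q\le L(x)^{1-\epsilon}$, $\gcd(a,q)=1$ and $U\ge\sqrt{\log_2x}$,
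\[ \Psi(x,x^{1/U};a)\ll e^{-U}\frac{x\Pi(x)}{\phi(q)\log x}+\frac{x}{L(x)^2}. \]
\end{prop}

Replacing $f(n)$ by $(-1)^{\Omega(n)}f(n)$ if necessary, and considering both classes $\pm a$, we may assume that $A>0$. Put
\[ \eta=\epsilon/10,\qquad r=\log x/\log q,\qquad Y_0=\exp((\log_2x)^{3/2}). \]
The hypothesis on $q$ says that $1/r\le(1-\epsilon)\log_3x/\log_2x$. Since $\log_2t/\log t$ decreases for $t\ge e^e$,
\begin{equation}\label{eq:r}
t^{1/r}\le(\log t)^{1-\epsilon}\qquad(e^e\le t\le\log x).
\end{equation}
For a function $S(\chi,t)$ of a character $\chi$ mod $q$ and a real number $t$, define
\[ \|S\|_s=\Big(\log x\sum_{\chi\bmod q}\int_{\mathbb R}|S(\chi,t)|^s\frac{dt}{\pi(1+t^2)}\Big)^{1/s}. \]
We abbreviate $\chi(n)n^{-1-it}$ to $\langle n\rangle$, and we recall that $\int_{\mathbb R}X^{it}\frac{dt}{\pi(1+t^2)}=\min(X,1/X)$ for $X>0$.

\textbf{Claim.} Let $y\ge Y_0$, and suppose that $u:=\log x/\log y\ge\sqrt{\log_2x}$. There is a finite sum $S_y=\sum_n\kappa(n)\langle n\rangle$, with $\kappa\ge0$ and $\kappa(F(p))\ge1$ for all $p\in(y,y^{1+\eta}]$, such that
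\[ \|S_y\|_{\sigma u}\ll(\log_2x)\exp\big(O(u^{1/((1-4\eta)\sigma r)})\big)\qquad(\eta/10\le\sigma\le1). \]

\begin{proof}[Proof of Proposition \ref{prop:smooth}, assuming the Claim]
Write $n=n_0n_1$, with $n_0$ squarefull, $n_1$ squarefree and $\gcd(n_0,n_1)=1$. Discarding $O(x^{1-\eta/2})$ integers, we may assume that $n>x^{1-\eta}$ and $n_0\le x^\eta$. Let $p_1>p_2>\cdots$ be the prime factors of $n_1$, and let $k$ be least with $p_1\cdots p_k>x^{1-4\eta}$. Since $p_k\le x^{\eta}$,
\[ n=n_0mp_1\cdots p_k,\qquad m>x^\eta,\quad P^+(m)<p_k,\quad m\in\cN. \]
Set $u_i=(1+\eta)^i$ and $y_i=x^{1/u_i}$. Define $i_1\le\dots\le i_k=:h$ by $p_j\in(y_{i_j},y_{i_j}^{1+\eta}]$. Then every $u_{i_j}>U$, and
\[ 1-5\eta\le\sum_{j\le k}1/u_{i_j}\le1. \]
In particular $k\le u_h$. For a given $h$, there are thus at most $2^{h+u_h}=e^{O(u_h)}$ sequences $(i_j)$.

If $y_h<Y_0$, then $n$ has a $Y_0^2$-smooth divisor above $x^\eta$. Lemma \ref{lem:rankin}, with $t=v=\eta\log x/(2\log Y_0)$, shows that there are $O(x/L(x)^2)$ such $n$. So fix a sequence $(i_j)$ with $y_h\ge Y_0$. We choose $k'\le k$ and put $\sigma=\sum_{j\le k'}1/u_{i_j}$, so that H\"older's inequality gives
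\[ \Big\|\prod_{j\le k'}S_{y_{i_j}}\Big\|_1\le\prod_{j\le k'}\|S_{y_{i_j}}\|_{\sigma u_{i_j}}. \]
If $\log u_h\ge(\log_3x)^2$, take $k'=k$. Then $(1-4\eta)\sigma\ge1-9\eta$. By the Claim and \eqref{eq:r}, each norm on the right is $\ll(\log_2x)\exp(O((\log u_h)^{1-\eta}))=u_h^{o(1)}$.

If $\log u_h<(\log_3x)^2$, take the least $k'$ with $\sigma\ge\eta/10$. Then $\sigma\le\eta/5$, so $k'\le\eta u_h/5$. Here $\log u_h=o(r)$, and each norm is $\ll\log_2x\le u_h^2$. In both cases,
\begin{equation}\label{eq:holder}
\Big\|\prod_{j\le k'}S_{y_{i_j}}\Big\|_1\le u_h^{(2\eta/5+o(1))u_h}.
\end{equation}

Fix $n_0$, $m$ and $p_{k'+1},\dots,p_k$. The integer $n'=F(p_1)\cdots F(p_{k'})$ lies in a prescribed coprime class mod $q$, and
\[ n'\le X:=\frac{(2A)^{k'}x}{n_0mp_{k'+1}\cdots p_k}. \]
We majorize the indicator of $n'\le X$ by $(X/n')\min(X/n',n'/X)$, and we detect the class with characters. The number of choices for $p_1,\dots,p_{k'}$ is then at most $X/(\phi(q)\log x)$ times the left side of \eqref{eq:holder}.

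Next, $\sum1/n_0\ll1$, and $\sum1/p_j\le1$ for each $j>k'$. Lemma \ref{lem:rankin} with $t=u_h\le Y_0^{1/3}$ gives
\[ \sum1/m\ll\Pi(x)u_h^{-\eta u_h/(1+\eta)}e^{O(u_h)}. \]
As $1/(1+\eta)-2/5>1/2$, all the sequences with a given $h$ contribute $\ll u_h^{-\eta u_h/2}x\Pi(x)/(\phi(q)\log x)$. Summing over $h$ with $u_h>U$ completes the proof.
\end{proof}

The proof of the Claim draws on several known devices. One is the use of a sieve bound inside a mean value theorem, as in \cite{GHS}. Another is the bilinear form argument behind the Bombieri--Vinogradov theorem \cite[Chapter 17]{IK}. We use it to replace a sieve majorant by its mean, in the spirit of Green's transference method \cite{Green}.

\begin{proof}[Proof of the Claim]
\emph{Step 1: the majorant.} Let $w=(\log x)^{10/\eta}=y^{o(1)}$ and $\tau_0=\lceil1/\eta\rceil$. Let $\tau_1$ be the largest integer with $\tau_1^{3\tau_1}\le y$. For integers $\tau_0\le\tau\le\tau_1$, put
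\[ \cD_\tau=\{y^\eta<d\le y^2:\ P^-(d)>y^{1/\tau},\ \Omega(d)\le\eta\tau+1\}. \]
Let $\cA_{\tau_0}$ be the set of integers in $(w,y^2]$. For $\tau>\tau_0$, let $\cA_\tau$ be the set of $y^{1/(\tau-1)}$-smooth integers in $(y^{1-3\eta},y^2]$. Let $\mathcal E$ be the set of $n\le y^2$ with a $y^{1/\tau_1}$-smooth divisor above $y^{1-3\eta}$. Mertens' theorem and Lemma \ref{lem:rankin}, with $t=\tau$ and $t=\tau_1$, give
\begin{equation}\label{eq:sizes}
\sum_{d\in\cD_\tau}\frac1d\ll\tau,\qquad\sum_{m\in\cA_\tau}\frac1m\ll\tau^{-(1-3\eta)\tau}e^{O(\tau)}\log y,\qquad\sum_{n\in\mathcal E}\frac1n\ll y^{-1/5}.
\end{equation}
For the last bound we used that $\tau_1^{\tau_1}=y^{1/3+o(1)}$. Take $\nu$ and $V$ from Lemma \ref{lem:sieve}(b) with $Y=y^{\eta/4}$, and define
\begin{equation}\label{eq:S}
S_y=\sum_{m\le w}\sum_{d\in\cD_{\tau_0}}\langle md\rangle+\sum_{\tau=\tau_0}^{\tau_1}\sum_{m\in\cA_\tau}\sum_{d\in\cD_\tau}\nu(md-B)\langle md\rangle+\sum_{n\in\mathcal E}\langle n\rangle.
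\end{equation}

Let $p\in(y,y^{1+\eta}]$, so that $y/2\le F(p)\le y^2$ and $\nu(F(p)-B)=\nu(Ap)=1$. Multiply the prime factors of $F(p)$, with multiplicity and in decreasing order, until their product $d$ first exceeds $y^\eta$. Write $F(p)=md$, and let $\tau\ge\tau_0$ be least with $P^-(d)>y^{1/\tau}$. Since $d/P^-(d)\le y^\eta$, we have $\Omega(d)\le\eta\tau+1$. If $\tau=\tau_0$, then $F(p)$ occurs in one of the first two sums in \eqref{eq:S}. If $\tau>\tau_0$, then $P^+(m)\le P^-(d)\le y^{1/(\tau-1)}\le y^\eta$, so $d\le y^{2\eta}$ and $m>y^{1-3\eta}$. Thus $F(p)$ occurs in the second sum if $\tau\le\tau_1$, and in the third otherwise. Hence $\kappa(F(p))\ge1$.

\emph{Step 2: moments.} Let $\eta/20\le\sigma\le1$ and $E=u^{1/(\sigma r)}$. For $P=\sum_{d\in\cD_\tau}c_d\langle d\rangle$ and $Z^2=\sum_d|c_d|^2/d$, we show that
\begin{equation}\label{eq:moment}
\|P\|_{\sigma u}\ll\tau(2E)^{\tau+1/\eta}Z.
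\end{equation}
Put $j=\lceil(u/r+1)/\eta\rceil$. Since $u,r\to\infty$, we have $2j\le\sigma u$. Write $P^j=\sum_nC_n\langle n\rangle$. Every $n$ that occurs satisfies $n>y^{\eta j}\ge qy$ and $P^-(n)>y^{1/\tau}$. It has at most $j^{\Omega(n)}\le j^{j(\eta\tau+1)}$ ordered factorizations into $j$ factors. By the Cauchy--Schwarz inequality, $\sum_n|C_n|^2/n\le j^{j(\eta\tau+1)}Z^{2j}$. Orthogonality, the inequality $2|C_nC_{n'}|\le|C_n|^2+|C_{n'}|^2$ and Lemma \ref{lem:sieve}(a) give
\[ \|P\|_{2j}^{2j}\le\phi(q)\log x\sum_{\substack{n\equiv n'\ (\mathrm{mod}\ q)\\ \gcd(n,q)=1}}\frac{|C_nC_{n'}|}{\max(n,n')^2}\ll\frac{\log x}{\log y^{1/\tau}}\sum_n\frac{|C_n|^2}{n}\le u\tau j^{j(\eta\tau+1)}Z^{2j}. \]
Also $\|P\|_\infty\ll\tau^{1/2}Z$, by \eqref{eq:sizes}. Interpolating between these bounds, we get $\|P\|_{\sigma u}\ll\tau j^{j(\eta\tau+1)/(\sigma u)}Z$. This implies \eqref{eq:moment}, because $j\le u$, $\eta j\le u/r+2$ and $u^{2/(\sigma u)}\le2$.

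To sum over $\tau$, note that $(X/\tau)^\tau\le e^X$ for $X>0$. With \eqref{eq:sizes}, this gives
\begin{equation}\label{eq:tausum}
\sum_{\tau=\tau_0}^{\tau_1}\tau^2(2E)^{\tau+1/\eta}\sum_{m\in\cA_\tau}\frac1m\ll\Phi(\sigma)\log y,\qquad\Phi(\sigma):=\exp\big(Cu^{1/((1-3\eta)\sigma r)}\big),
\end{equation}
where $C$ is a large constant depending on $\eta$.

\emph{Step 3: replacing $\nu$ by its mean.} By \eqref{eq:moment} and Minkowski's inequality, the first sum in \eqref{eq:S} has $\sigma u$-norm $\ll\Phi(\sigma)\log w$. The third has norm $\ll(q\log x)^{1/(\sigma u)}y^{-1/5}=y^{-1/5+o(1)}$. Write the second sum as $VS'+S''$, where $S'$ and $S''$ are obtained by replacing $\nu(md-B)$ with $1$ and with $\nu(md-B)-V$, respectively. By \eqref{eq:moment} and \eqref{eq:tausum},
\[ \|VS'\|_{\sigma u}\ll V\Phi(\sigma)\log y\ll\Phi(\sigma)\log w. \]
The integers $k$ with $\xi_k\ne0$ are coprime to $B$. For given $m$, the condition $\operatorname{lcm}(k,k')\mid md-B$ therefore places $d$ in at most one class modulo $\operatorname{lcm}(k,k')\le y^{\eta/2}$. Hence
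\[ \sum_{y^\eta<d\le y^2}\frac{\nu(md-B)^2}{d}\ll\sum_{k,k'\le Y}\frac{\log y}{\operatorname{lcm}(k,k')}\ll(\log x)^4. \]
Using \eqref{eq:moment} and \eqref{eq:tausum} again, we obtain
\begin{equation}\label{eq:crude}
\|S''\|_{\sigma u}\ll(\log x)^3\Phi(\sigma)\qquad(\eta/20\le\sigma\le1).
\end{equation}

We next bound $S''$ pointwise. Fix $\chi$, $t$ and $\tau$, and detect the condition $k\mid md-B$ with the characters $\psi$ mod $k$. The principal characters cancel the term $V$, except at the pairs with $\gcd(md,k)>1$. Each $k$ has $O(\log x)$ prime factors, all above $w$, so these pairs contribute $O((\log x)^4/w)$. A nonprincipal character has conductor $k_1>w$. Writing $k=k_1k_2$, we bound the remaining contribution by
\[ \sum_{k_2\le Y}\frac1{\phi(k_2)}\sum_{w<k_1\le Y}\frac1{\phi(k_1)}\sum_{\substack{\psi\bmod k_1\\ \text{primitive}}}\Big|\sum_{\substack{m\in\cA_\tau\\ \gcd(m,k_2)=1}}\psi(m)\langle m\rangle\Big|\,\Big|\sum_{\substack{d\in\cD_\tau\\ \gcd(d,k_2)=1}}\psi(d)\langle d\rangle\Big|. \]
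Split into dyadic ranges $k_1\asymp Q$, $m\asymp X_1$ and $d\asymp X_2$. Here $Q,X_1\gg w$ and $X_2\gg Q^2$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:sieve}(c), each range contributes
\[ \ll Q^{-1}(1+Q^2/X_1)^{1/2}(1+Q^2/X_2)^{1/2}\ll w^{-1/2} \]
to the sum over $k_1$. Summing over the ranges, over $k_2$ and over $\tau$, we find that $\|S''\|_\infty\ll(\log x)^5w^{-1/2}$. So for $\eta/10\le\sigma\le1$, \eqref{eq:crude} yields
\[ \|S''\|_{\sigma u}\le\|S''\|_\infty^{\eta}\|S''\|_{(1-\eta)\sigma u}^{1-\eta}\ll(\log x)^5w^{-\eta/2}\Phi((1-\eta)\sigma)=\Phi((1-\eta)\sigma). \]
Since $\log w\ll\log_2x$ and $(1-3\eta)(1-\eta)\ge1-4\eta$, the Claim follows.
\end{proof}

\section{Proofs of Theorem \ref{thm:single} and Corollary \ref{cor:phi}}
\begin{proof}[Proof of Theorem \ref{thm:single}]
Let $r=\log x/\log q$, so that $r\to\infty$ and $r\le\log x$. Put $\log z=g\log(q\log x)$, where $g\le\log r$ tends to infinity. In case (ii), let $g$ grow so slowly that $z\le z_1:=\exp(\sqrt{\log x\log_2x})$. Then \eqref{eq:z} holds, and $r/(\log r)^3\le u\le r$. Thus $\lambda\sim\alpha\log r$, and \eqref{eq:local} gives
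\[ 1/\alpha\le\rho\le e^{(1-\epsilon+o(1))\lambda}\le u. \]
If $\lambda$ were bounded, we would have both $\alpha\to0$ and $1/\alpha\ll1$. Hence $\lambda\to\infty$. Proposition \ref{prop:dec}, with $J$ arbitrarily large, now shows that
\[ N(x;a)=(1+o(1))N^*/\phi(q)+O(\Psi(x,z;a)). \]
Since $N^*$ does not depend on $a$, it remains to check that $\Psi(x,z;a)=o(N^*/\phi(q))$. In case (i) we have $u\ge\sqrt{\log_2x}$ and $e^{-u}=o(\alpha)$, so this follows from Proposition \ref{prop:smooth} with $U=u$. In case (ii), apply Lemma \ref{lem:rankin} with $y=z_1$ and $t=v=\log x/(2\log z_1)$. It shows that the number of $z_1$-smooth $n\le x$ is $\ll xz_1^{-1/5}$, which is small enough.
\end{proof}

From now on $K=1$, $F=AT+B$ with $AB\ne0$, and $q\le x$. Then $M=1$ and $\alpha\asymp\phi(q)/q$. Put
\[ \Lambda=\alpha\log_2x\gg1. \]
By the upper bound sieve \cite[Theorem 2.2]{HR}, the number of primes $p\le t$ in $\cN$ is
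\[ \ll\frac t{\log t}\prod_{\ell\mid q,\ \ell\le t}\Big(1-\frac1\ell\Big)\ll\frac{t}{\log t}\Big(\alpha+\frac{\Lambda}{\log t}\Big). \]
Using this for $t>3e^\Lambda$, and Mertens' theorem below that point, we get
\begin{equation}\label{eq:smallprimes}
\Pi(y)\ll\Lambda\exp(O(\alpha\log_2y))\qquad(y\ge3).
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:phi}]
By Mertens' theorem, $\prod_{5\le\ell\le t}(1-1/(\ell-1))\sim c_0/\log t$. Comparing the prime factors of $q$ with the smallest possible ones, we see that in the stated range $\alpha\ge(1+o(1))\log_3x/((1-\epsilon)\log_2x)$. Also $\log(\log x/\log q)\sim\log_2x$. So \eqref{eq:local} holds with $\epsilon/2$ in place of $\epsilon$, and Theorem \ref{thm:single} applies.

Now take $q=\prod_{5\le\ell\le t}\ell$, where $\log t=(1+\epsilon/2)c_0\log_2x/\log_3x$. Then $\log q\sim t$. With $\log z=t^2$, we have $\lambda\sim\Lambda\sim\log_3x/(1+\epsilon/2)$. Proposition \ref{prop:dec} and \eqref{eq:smallprimes} give
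\[ N(x)\ll\alpha\Lambda e^{(1+o(1))\Lambda}x/\log x=o(x/\log x). \]
By Lemma \ref{lem:mix}(a), however, some class in $R$ contains at least $(1+o(1))x/(\phi(q)\log x)$ primes $p\le x$. These share a value of $\phi(p)$ mod $q$, so \eqref{eq:joint} fails.
\end{proof}

\section{Proof of Theorem \ref{thm:iff}}
We use the following result of \cite{OAI}; see also \cite{Banks}. There is an absolute $c>0$ such that $(1-\beta)\log k\ge c$ for every zero $\beta\in(0,1)$ of the $L$-function of a real primitive character of conductor $k\ge3$. The exceptional term in \eqref{eq:pnt} may therefore be dropped.

Take $z=x^{1/u}$ with $u=\sqrt{\log_2x}$, and write $H=H(x/z)$. Then \eqref{eq:z} holds and $\rho=1/\alpha\ll u^2$. Propositions \ref{prop:dec}(a) and \ref{prop:smooth}, together with \eqref{eq:pnt}, give
\begin{equation}\label{eq:W}
\begin{aligned}
N(x;a)&=\frac{x}{\phi(q)\log x}\big((1+o(1))W(a)+o(\alpha H)+O(1)\big),\\
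N(x)&=\frac{\alpha x}{\log x}\big((1+o(1))H+O(1)\big).
\end{aligned}
\end{equation}
Here $W(a)$ is the sum of $1/m$ over those $m\in\cN$ with $m\le x/z$ and $\gcd(a-Bf(m),q)=1$.

For a unit $b$ mod $q$, let $g_j(b)$ be the probability that $b-BF(v_1)\cdots F(v_j)$ is a unit, where the $v_i$ are independent and uniform on $R$. Modulo a prime $\ell\mid q$ with $\ell\nmid B$, each $F(v_i)$ is uniform on $\mathbb F_\ell^\times\setminus\{B\}$. Induction on $j$ then gives
\[ g_j(b)=\prod_{\ell\mid q,\ \ell\nmid B}\Big(1-\frac1{\ell-1}-\frac{1_{\ell\mid b-B^{j+1}}-1/(\ell-1)}{(2-\ell)^j}\Big). \]
In particular,
\begin{equation}\label{eq:g}
g_1(b)\asymp\alpha\prod_{\ell\mid\gcd(q,\,b-B^2)}(1+1/\ell),\qquad g_J(b)=\alpha(1+O(3^{-J}))\quad(J\ge2).
\end{equation}

Let $y=\exp((\log_2x)^5)$, and fix $j\ge1$. Choose primes $p_i\in(y_i,ey_i]$ independently, with probabilities proportional to $1/p_i$, where $y\le y_i\le x$. We assert that all the $p_i$ lie in $\cN$ with probability $\sim\alpha^j$. We also assert that, given this event, $b-BF(p_1)\cdots F(p_j)$ is a unit with probability $\sim g_j(b)$.

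To see this, sift by the primes $\ell\mid q$ with $\ell\le(\log x)^3$, using the fundamental lemma \cite[Lemma 6.3]{IK} with level $\exp((\log_2x)^2)$. There are no exceptional zeros. So the classical prime number theorem for progressions bounds each remainder by $O(\exp(-c'(\log_2x)^{5/2}))$ for some $c'>0$, and the remainders are negligible. Each of the $O(\log x)$ larger primes $\ell\mid q$ excludes a set of probability $O((\log x)^{-2})$, as we see by counting all integers in a class mod $\ell$. Their total is $o(\alpha^{j+1})$, and their Euler factors have product $1+o(1)$. Both assertions follow.

The case $j=1$ and \eqref{eq:smallprimes} show that
\begin{equation}\label{eq:H}
\sum_{y<p\le t,\ p\in\cN}\frac1p\sim\Lambda\quad(\sqrt x\le t\le x),\qquad H\asymp\Pi(y)e^{(1+o(1))\Lambda},\qquad\Pi(y)\ll\Lambda e^{o(\Lambda)}.
\end{equation}
If $\Lambda\le\frac12\log_3x$, then $\alpha H\to0$, so $N(x)=o(x/\log x)$. The primes alone give $N(x;a)\gg x/(\phi(q)\log x)$ for $a\in F(R)$. Thus both conditions in the theorem fail.

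Assume now that $\Lambda>\frac12\log_3x$. The $m$ with a repeated prime factor above $y$ contribute $O(\log x/y)=o(\alpha)$ to $W(a)$. Let $W_j(a)$ be the contribution of the other $m$ having exactly $j$ prime factors above $y$. For fixed $j\ge2$, our assertions and \eqref{eq:g} give $W_j(a)\ll\alpha\Lambda^j\Pi(y)=o(\alpha H)$.

For the sum over $j\ge J$, use the box argument of Proposition \ref{prop:dec}(b), with sides of ratio $e$ and weights $1/(p_1\cdots p_J)$. Changing the cutoff $x/z$ by a factor $e^{\pm J}$ changes $H$ by $O(J)=o(H)$. Also, the $m$ with fewer than $J$ prime factors above $y$ contribute $o(H)$ to $H$. Hence $\sum_{j\ge J}W_j(a)=(1+O(3^{-J})+o(1))\alpha H$. As $J$ is arbitrary,
\begin{equation}\label{eq:W01}
W(a)=(1+o(1))\alpha H+W_0(a)+W_1(a).
\end{equation}
If $\Lambda\ge2\log_3x$, then \eqref{eq:H} gives $W_0(a)+W_1(a)\ll\Lambda\Pi(y)=o(\alpha H)$. By \eqref{eq:W}, both conditions in the theorem hold.

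It remains to treat $\Lambda\asymp\log_3x$. Here $W_0(a)\ll\Pi(y)\ll\Lambda$ by \eqref{eq:smallprimes}, and
\[ W_1(a)\ll\Lambda\sum_{s\in\cN,\ P^+(s)\le y}\frac{g_1(af(s)^{-1})}{s}. \]
Let $p,p'\le y$ be distinct primes in $\cN$. If $\ell\mid q$ divides both $bF(p)^{-1}-B^2$ and $bF(p')^{-1}-B^2$, then $\ell\mid p-p'$. So by \eqref{eq:g},
\[ g_1(bF(p)^{-1})\,g_1(bF(p')^{-1})\ll\alpha\prod_{\ell\mid p-p'}(1+1/\ell)\ll\alpha\log_3x. \]
For each $b$, it follows that $g_1(bF(p)^{-1})\ll\sqrt{\alpha\log_3x}$ for all but at most one such $p$. As in \S\ref{sec:family}, the $s$ divisible by $P^+(s)^2$ have bounded reciprocal sum. Writing the other $s$ as $s'p$ with $p>P^+(s')$, we find that the sum over $s$ is
\[ \ll1+\sum_{s'}\frac{1}{s'P^+(s')}+\Pi(y)\sqrt{\alpha\log_3x}\ll1. \]
Thus $W_0(a)+W_1(a)\ll\Lambda$ for all $a$. On the other hand, choose a unit $a$ with $a\equiv B^2\pmod\ell$ for all $\ell\mid q$ not dividing $B$. Then $g_1(a)=1$, and the prime values of $m$ give $W_1(a)\ge(1+o(1))\Lambda$. By \eqref{eq:W} and \eqref{eq:W01}, \eqref{eq:joint} holds if and only if $\Lambda=o(\alpha H)$. Since $\Lambda\asymp\log_3x$ and $\alpha H\sim N(x)\log x/x$, this is the condition in the theorem. \qed

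\begin{thebibliography}{99}
\bibitem{Banks} W.\,D. Banks, \emph{On the OpenAI proof that Landau--Siegel zeros do not exist}, arXiv:2610.15483.
\bibitem{GHS} A. Granville, A.\,J. Harper, and K. Soundararajan, \emph{A new proof of Hal\'asz's theorem, and its consequences}, Compos. Math. \textbf{155} (2019), 126--163.
\bibitem{Green} B. Green, \emph{Roth's theorem in the primes}, Ann. of Math. (2) \textbf{161} (2005), 1609--1636.
\bibitem{HR} H. Halberstam and H.-E. Richert, \emph{Sieve methods}, Academic Press, 1974.
\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, American Mathematical Society, 2004.
\bibitem{Kon} S.\,V. Konyagin, \emph{On the number of solutions of an $n$th degree congruence with one unknown}, Mat. Sb. (N.S.) \textbf{109(151)} (1979), 171--187.
\bibitem{LPR} N. Lebowitz-Lockard, P. Pollack, and A. Singha Roy, \emph{Distribution mod $p$ of Euler's totient and the sum of proper divisors}, arXiv:2105.12850.
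\bibitem{Nar} W. Narkiewicz, \emph{On a kind of uniform distribution for systems of multiplicative functions}, Litovsk. Mat. Sb. \textbf{22} (1982), 127--137.
\bibitem{OAI} OpenAI, \emph{Uniform exclusion of Landau--Siegel zeros}, preprint, October 1, 2026, \url{https://github.com/openai/math}.
\bibitem{PSR22} P. Pollack and A. Singha Roy, \emph{Joint distribution in residue classes of polynomial-like multiplicative functions}, arXiv:2105.12854.
\bibitem{PSR23} P. Pollack and A. Singha Roy, \emph{Distribution in coprime residue classes of polynomially-defined multiplicative functions}, Math. Z. \textbf{303} (2023), Paper No. 93.
\bibitem{Pom} C. Pomerance, \emph{Popular values of Euler's function}, Mathematika \textbf{27} (1980), 84--89.
\bibitem{SR} A. Singha Roy, \emph{Joint distribution in residue classes of families of polynomially-defined multiplicative functions}, arXiv:2401.00358.
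\bibitem{TZ} J. Thorner and A. Zaman, \emph{Refinements to the prime number theorem for arithmetic progressions}, Math. Z. \textbf{306} (2024); arXiv:2108.10878.
\bibitem{Wan} D. Wan, \emph{Generators and irreducible polynomials over finite fields}, Math. Comp. \textbf{66} (1997), 1195--1212.
\end{thebibliography}
\end{document}
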